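\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}

\title{Strong bound entanglement in SU(2)-invariant quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when SU(2)-invariant states of two spins $S_1\geq S_2$ can
have a positive partial transpose (PPT) and yet be almost perfectly
distinguishable from all separable states. The answer depends only on
$\lambda=S_2^2/S_1$. The largest trace distance of an invariant PPT state
from the separable states tends to its maximal value 1 if and only if
$\lambda\to\infty$, and it tends to 0 when $\lambda\to0$. For large
$\lambda$ our states also pass the realignment test and any fixed level of
the PPT symmetric-extension hierarchy, while remaining far from all states
whose Schmidt number is below a power of $\lambda$. The largest
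entanglement of formation of an invariant PPT state is of order
$\ln\lambda$, the same order as without the PPT condition.
\end{abstract}
\maketitle

\section{Introduction}

Symmetry is one of the few means of making the separability problem
tractable \cite{Vollbrecht01}. Rotational symmetry is of particular
physical interest, because it is inherited by the two-spin density matrices
of isotropic magnets in thermal equilibrium. An SU(2)-invariant state of
two spins $S_1\geq S_2$ has only $2S_2$ free parameters, and the
Peres-Horodecki condition of a positive partial transpose (PPT)
\cite{Peres96} reduces to finitely many linear inequalities. How much
entanglement can these inequalities miss?

Schliemann showed that they miss none for $S_2=1/2$ \cite{Schliemann03}.
For $S_2=1$ Breuer proved the same if $S_1$ is an integer, and found PPT
entangled states otherwise. He also solved the case $S_1=S_2=3/2$
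\cite{Breuer05}; see also Ref.~\cite{Schliemann05}. Using a positive map of
Breuer \cite{Breuer06}, Augusiak and Stasi\'nska obtained invariant PPT
entangled states for all half-odd-integer $S_2\geq3/2$ \cite{Augusiak07}.
For equal half-odd-integer spins $S$, the PPT states with symplectic
symmetry studied by P\'al and V\'ertesi and by Park are SU(2)-invariant in
a suitable basis, and they reach Schmidt number $S+1/2$ \cite{Pal19}. Their
entanglement is fragile, however. The PPT condition limits their singlet
weight to $1/(2S+1)$ and their antisymmetric weight to $1/2$, which places
them within trace distance $1/(2S+1)$ of a separable Werner state. To our
knowledge it has been open whether invariant PPT states of large spins can
keep any fixed distance from separability.

Without symmetry the PPT set is known to be much larger than the separable
set \cite{Aubrun06}, and Beigi and Shor showed that PPT states can have
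distance close to 1 from it \cite{Beigi10}. Their examples are tensor
powers, a construction that leaves the class of invariant states of two
irreducible spins.

Here we show that the maximal failure of the PPT criterion does occur
within this class, and we find exactly when it does: along those sequences
of spins for which
\begin{equation}
\lambda:=S_2^2/S_1
\end{equation}
diverges. It makes no difference whether the spins are integer or
half-integer. The mechanism is that, for two large and nearly perpendicular
spins, $\vec S_1\cdot\vec S_2$ acts like a simple Hamiltonian of two
continuous variables. Its fine spectral structure is able to store a tensor
product of many bound entangled states in a way that survives averaging
over rotations.

\section{SU(2)-invariant states and their distance from separability}
\label{sec:results}

Let $\mathcal P_J$ be the projector onto total spin $J$. The invariant
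states are
\begin{equation}
\rho=\sum_{J=S_1-S_2}^{S_1+S_2}\frac{A(J)}{2J+1}\,\mathcal P_J ,
\qquad A(J)\geq0,\quad\sum_JA(J)=1 .
\end{equation}
Twirling, i.e.\ averaging over simultaneous rotations of both spins, maps
any state to the invariant state with the same weights $A(J)$.

We use the trace distance $\frac12\|\rho-\sigma\|_1\in[0,1]$ and write
$\Delta(S_1,S_2)$ for the largest distance of an invariant PPT state from
the set of separable states. A state has Schmidt number at most $r$ if it
is a mixture of vectors of Schmidt rank at most $r$. The entanglement of
formation $E_F$ is measured with natural logarithms.

To treat several separability tests together, we call a state
\emph{$k$-admissible} if it has the following two properties.
\begin{itemize}
\item It passes the realignment test \cite{Rudolph05}: the sum of its
operator Schmidt coefficients is at most 1.
\item For either party, it has an extension to $k$ copies of that party
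which is invariant under permutations of the copies and PPT across every
cut \cite{Doherty04}.
\end{itemize}
In particular such a state is PPT. Mixtures, tensor products and local
isometries preserve $k$-admissibility, and hence so does twirling. Our
results are the following two statements, in which $S_1\geq S_2\geq1/2$.

\medskip\noindent
(A) \emph{Every invariant state lies within distance $1-e^{-4\lambda}$ of a
separable state and has $E_F\leq1+\ln(1+4\lambda)$.}

\medskip\noindent
(B) \emph{There is an absolute constant $c>0$ with the following property.
Let $\lambda>1$, let $k\geq1$ be an integer, and let
$0<\varepsilon\leq1/2$ satisfy
\begin{equation}
k^2\ln(1/\varepsilon)\leq c\sqrt{\ln\lambda}\,.
\label{range}
\end{equation}
Then there is a $k$-admissible invariant state whose distance from every
state of Schmidt number at most $\lambda^{c/[k^2\ln(1/\varepsilon)]}$ is at
least $1-\varepsilon$.}

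\medskip
Statement (A) is elementary, and (B) is the main result. Taking $k=1$ gives
\begin{equation}
1-e^{-c\sqrt{\ln\lambda}}\leq\Delta(S_1,S_2)\leq1-e^{-4\lambda},
\label{main}
\end{equation}
where the left inequality holds for all sufficiently large $\lambda$ and
the right one always. Thus $\Delta\to1$ if and only if $\lambda\to\infty$,
while $\Delta\to0$ if $\lambda\to0$.

We also obtain, for all sufficiently large $\lambda$,
\begin{equation}
\frac c4\ln\lambda\leq\max_{\rho\ \text{invariant, PPT}}E_F(\rho)
\leq1+\ln(1+4\lambda).
\label{eof}
\end{equation}
To see the left inequality, consider a pure state with entanglement entropy
$s$, and let $r>1$. Its $j$th largest Schmidt probability is at most $1/j$,
so those with $j>r$ have total weight at most $s/\ln r$. Discarding them
changes the state by at most $\sqrt{s/\ln r}$ in trace distance. By
concavity of the square root, any $\rho$ lies within
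$\sqrt{E_F(\rho)/\ln r}$ of a state of Schmidt number at most $r$. Now
apply (B) with $k=1$, $\varepsilon=1/2$ and $r=\lambda^c$.

In the proofs, $a\lesssim b$ and $a=O(b)$ mean that $|a|/b$ is bounded by
an absolute constant. For a Hermitian operator $T$ we let $h_r(T)$ be the
supremum of $\langle\Psi|T|\Psi\rangle$ over unit vectors of Schmidt rank
at most $r$.

\section{The case $S_2^2\lesssim S_1$}

We start with (A), which holds for all spins and is most informative when
$\lambda$ is bounded. It is a uniform version of the familiar fact that a
large spin becomes a classical reference direction for a fixed smaller one;
compare Refs.~\cite{Augusiak07,Aschieri24}.

Write $J=S_1+S_2-j$ with $0\leq j\leq2S_2$. The product vector with
$S_1^z=S_1$ and $S_2^z=S_2-j$ has squared overlap \cite{Edmonds57}
\begin{equation}
\pi_J=\frac{(2S_1)!\,(2J+1)!}{(2S_1-j)!\,(2J+j+1)!}
=\prod_{i=0}^{j-1}\left(1+\frac{2S_2-j+1}{2S_1-i}\right)^{-1}
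\end{equation}
with the highest-weight vector $|J,J\rangle$. Since $S_2\leq S_1$,
\begin{equation}
\ln\frac1{\pi_J}\leq\frac{j(2S_2-j+1)}{2S_1-j+1}
\leq\frac{2S_2(2S_2+1)}{2S_1+1}\leq4\lambda .
\end{equation}
Mix these product vectors with weights $A(J)$ and twirl. The result is a
separable state $\sigma\geq e^{-4\lambda}\rho$, which proves the distance
bound.

Next, $\rho$ is a mixture of rotated copies of the vectors $|J,J\rangle$.
In such a vector the projection theorem gives
\begin{equation}
\langle S_1-S_1^z\rangle=\frac{j(2S_2-j+1)}{2(S_1+S_2-j+1)}
\leq\frac{S_2(2S_2+1)}{S_1+S_2+1}\leq4\lambda .
\end{equation}
The reduced state of $\vec S_1$ is diagonal in $S_1^z$, and a distribution
on $\{0,1,2,\dots\}$ with mean at most $4\lambda$ has entropy at most
$1+\ln(1+4\lambda)$. This completes the proof of (A).

\section{A discrete model}
\label{sec:discrete}

We now construct the states that will later be placed into the spins. On
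$\mathbb C^d\otimes\mathbb C^d$, with labels in $\mathbb Z_d$ and
$\omega=e^{2\pi i/d}$, consider the unitary
\begin{equation}
u_{d,\gamma}=\sum_{m_1,m_2}\omega^{\gamma(m_1-m_2)^2}
|m_1+1,m_2+1\rangle\langle m_1,m_2| ,
\label{udef}
\end{equation}
where $\gamma$ is an integer coprime to $d$. Its $d$th power is the
identity and all lower positive powers are traceless. Each eigenvalue
$\omega^x$ therefore has a spectral projector $P_x$ of rank $d$. For a
function $f$ on $\mathbb Z_d$ we write $f(u)=\sum_xf(x)P_x$. The aim of
this section is the following statement.

\medskip\noindent
(C) \emph{Let $q\geq6400$, let $Q$ be a product of $n$ distinct primes
$q_i\in[q,2q]$, and let $u=u_{Q,1}$. For each $k\geq1$ there are a
$k$-admissible state $\rho_*$ on $\mathbb C^Q\otimes\mathbb C^Q$ and a
function $t:\mathbb Z_Q\to\{0,1\}$ such that, for all $r\geq1$,}
\begin{align}
\Tr\rho_*t(u)&\geq1-e^{-n/(3200k^2)},\label{C1}\\
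h_r(t(u))&\leq e^{-n/(3200k^2)}+300\,k\,r\,2^{n/2}q^{-1/8}\sqrt{\ln Q}\,.
\label{C2}
\end{align}

By the Chinese remainder theorem,
$\mathbb C^Q=\bigotimes_i\mathbb C^{q_i}$ and $u=\bigotimes_iu_i$. Here
$u_i=u_{q_i,\gamma_i}$, and $\gamma_i$ is the inverse of $Q/q_i$ modulo
$q_i$. An eigenvalue of $u$ determines the eigenvalues of all the $u_i$, so
every function of $u_1,\dots,u_n$ is a function of $u$. As in
Ref.~\cite{Beigi10}, the tensor product will amplify a small effect in each
factor.

\subsection{A single prime}

In this subsection $d=q_i$, and we drop the index $i$. Division by 6 is
possible in $\mathbb Z_d$. With $m=m_1-m_2$, the partial transpose of
$u^\nu$ maps $|m_1,m_2\rangle$ to
$\omega^{\gamma\nu(m+\nu)^2}|m_1+\nu,m_2-\nu\rangle$. The identity
$6\nu(m+\nu)^2=(m+2\nu)^3-m^3-2\nu^3$ then gives
\begin{equation}
(u^\nu)^{T_2}=\omega^{-\gamma\nu^3/3}v^\nu,\qquad
v=\sum_{m_1,m_2}\omega^{\gamma[(m+2)^3-m^3]/6}
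|m_1+1,m_2-1\rangle\langle m_1,m_2| ,
\end{equation}
where $v$ is unitary and $v^d=1$. Hence, for
$f(x)=\sum_\nu\hat f(\nu)\omega^{\nu x}$,
\begin{equation}
f(u)^{T_2}=(Rf)(v),\qquad
\widehat{Rf}(\nu)=\omega^{-\gamma\nu^3/3}\hat f(\nu).
\label{Rdef}
\end{equation}
The map $R$ is a real orthogonal transformation of $\mathbb R^d$ that fixes
the constant functions.

For $\nu\neq0$ the matrix $(\omega^{\gamma\nu(m_1-m_2)^2})_{m_1,m_2}$ is
$\sqrt d$ times a unitary. This has two consequences. First, the operator
Schmidt coefficients of $u^\nu$ sum to $d^{3/2}$. Second, in a unit product
vector $\psi\otimes\phi$ we have
$|\langle u^\nu\rangle|\leq\sqrt d\,a_\nu(\psi)a_\nu(\phi)$, where
$a_\nu(\psi)^2=\sum_m|\psi(m)\psi(m+\nu)|^2$. As
$\sum_\nu a_\nu(\psi)^2=1$, the Cauchy-Schwarz inequality gives
\begin{equation}
\langle P_x\rangle\leq\frac1d\sum_\nu|\langle u^\nu\rangle|
\leq\frac{1+\sqrt d}d\leq\eta:=2q^{-1/2}.
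\label{eta}
\end{equation}

We next find a PPT state that is correlated with a random sign pattern. We
do so by projecting a Gaussian vector onto a convex body, a device taken
from discrepancy theory \cite{Rothvoss17}. Let $y_0$ be a standard Gaussian
vector in $\mathbb R^d$ and let $\xi(x)=\operatorname{sign}y_0(x)$. Let $y$
be the point closest to $y_0$ in
\begin{equation}
\mathcal B=\{y:\|y\|_\infty\leq4,\ \|Ry\|_\infty\leq4\}.
\end{equation}
\v Sid\'ak's inequality \cite{Sidak67} states that
$\Pr(|Z_j|\leq c_j\text{ for all }j)\geq\prod_j\Pr(|Z_j|\leq c_j)$ for
centered, jointly Gaussian $Z_j$. Therefore
$\Pr(y_0\in\mathcal B)\geq(1-10^{-4})^{2d}\geq e^{-3d/10^4}$. On the other
hand, Gaussian concentration \cite{Boucheron13} for the 1-Lipschitz
function $\|y-y_0\|_2$ gives
$\Pr(y_0\in\mathcal B)\leq\exp[-(\Ex\|y-y_0\|_2)^2/2]$. It follows that
$\Ex\|y-y_0\|_2\leq\sqrt d/40$, and so
\begin{equation}
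\Ex\,\xi\cdot y\geq\big(\sqrt{2/\pi}-1/40\big)d\geq0.77\,d .
\end{equation}
Put $f=(y-\bar y)/8$, where $\bar y$ is the mean of the entries of $y$.
Then $f$ has mean zero, $\|f\|_\infty\leq1$, $\|Rf\|_\infty\leq1$ and
$\|f\|_2^2\leq d/4$. Moreover
$\Ex\,\xi\cdot f\geq(0.77d-4\sqrt d)/8\geq0.09\,d$. Define
\begin{equation}
\rho^{(k)}=\frac{1+f(u)/k}{d^2},\qquad\text{so that}\qquad
\Ex\,\Tr\rho^{(k)}\xi(u)\geq\frac{0.09}k .
\label{bias}
\end{equation}

This state is $k$-admissible. By Eq.~(\ref{Rdef}), $\rho^{(1)}$ is a PPT
state, and its marginals are maximally mixed. An extension of $\rho^{(k)}$
is obtained by sharing $\rho^{(1)}$ with one of the $k$ copies, chosen
uniformly at random, and leaving the others maximally mixed. It is
permutation invariant and PPT across every cut. Finally, the operator
Schmidt coefficients of $\rho^{(k)}$ sum to at most
$d^{-1}+d^{-1/2}\sum_{\nu\neq0}|\hat f(\nu)|\leq d^{-1}+1/2<1$.

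\subsection{Random signs in product states}

Carry out this construction independently for each prime, and call the
results $\xi_i$ and $\rho_i^{(k)}$. For a nonempty set
$I\subseteq\{1,\dots,n\}$ put $W_I=\prod_{i\in I}\xi_i(u_i)$. Let
$\|W\|_\times$ denote the maximum of $|\langle W\rangle|$ over unit product
vectors $\psi\otimes\phi\in\mathbb C^Q\otimes\mathbb C^Q$. We claim that
\begin{equation}
\Ex\|W_I\|_\times\leq6\,q^{-1/8}\sqrt{\ln Q}\,.
\label{inj}
\end{equation}
The proof passes to tensor powers and then applies a matrix concentration
inequality, a strategy known from work on locally decodable codes and
random tensors \cite{Kerenidis04}.

Fix $i\in I$ and condition on the signs belonging to the other primes. Then
$W_I=\sum_x\xi_i(x)W_x$ with $W_x=P_x\Theta$, where $P_x$ belongs to $u_i$
and $\Theta$ is a Hermitian unitary acting on the other factors. The bound
(\ref{eta}) still holds on the full space, since the marginal of
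$\psi\otimes\phi$ on factor $i$ is a product state. Writing
$p_x=\langle P_x\rangle$, we have for all unit vectors $\psi',\phi'$
\begin{equation}
|\langle\psi'\otimes\phi'|W_x|\psi\otimes\phi\rangle|^2
\leq\|P_x\,\psi'\otimes\phi'\|^2\,\|P_x\,\psi\otimes\phi\|^2\leq\eta p_x .
\label{cs}
\end{equation}

Take $\ell=\lceil q^{1/4}\rceil$ copies of each party, and let $B_x$ be the
average of $W_x$ over all $\ell^2$ pairs consisting of one copy of each. In
the vector $\psi^{\otimes\ell}\otimes\phi^{\otimes\ell}$ we have
$\langle B_x\rangle=\langle W_x\rangle$. The terms of
$\langle B_x^2\rangle$ are of three kinds.
\begin{itemize}
\item Two equal pairs give $\langle W_x^2\rangle=p_x$. These terms have
total weight $\ell^{-2}$.
\item Two pairs sharing one copy give
$\|(1\otimes\langle\phi|)W_x\,\psi\otimes\phi\|^2$, or the same expression
with the parties exchanged.
\item Two disjoint pairs give $\langle W_x\rangle^2$.
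\end{itemize}
By Eq.~(\ref{cs}) the last two kinds are at most $\eta p_x$. Consequently,
for every product vector,
\begin{equation}
\sum_x\langle B_x^2\rangle\leq\ell^{-2}+\eta\leq3q^{-1/2}.
\label{var}
\end{equation}

For independent random Hermitian matrices $M_x$ one has
$\Ex\Tr\exp\sum_xM_x\leq\Tr\exp\sum_x\ln\Ex e^{M_x}$
(Lemma 3.4 of Ref.~\cite{Tropp12}). Let $\theta>0$ and take
$M_x=\pm\theta\xi_i(x)B_x-\theta^2B_x^2/2$. Then
$\Ex e^{M_x}=\cosh(\theta B_x)e^{-\theta^2B_x^2/2}\leq1$, so each of the
two traces has expectation at most $Q^{2\ell}$. By Eq.~(\ref{var}) their
sum is at least $\exp(\theta\|W_I\|_\times-\frac32\theta^2q^{-1/2})$.
Jensen's inequality gives
\begin{equation}
\Ex\|W_I\|_\times\leq\frac{\ln(2Q^{2\ell})}\theta+\frac32\,\theta q^{-1/2}.
\end{equation}
Using $\ln(2Q^{2\ell})\leq6q^{1/4}\ln Q$ and optimizing $\theta$ proves
Eq.~(\ref{inj}).

To pass to higher Schmidt rank, let $W$ be Hermitian. The operator
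$\langle\phi'|W|\phi\rangle$ on the first party has numerical radius at
most $\|W\|_\times$, hence norm at most $2\|W\|_\times$. The Schmidt
coefficients of a unit vector $\Psi$ of Schmidt rank at most $r$ sum to at
most $\sqrt r$. Therefore
\begin{equation}
|\langle\Psi|W|\Psi\rangle|\leq2r\|W\|_\times .
\label{rank}
\end{equation}

\subsection{The test}

Let $\rho_*=\bigotimes_i\rho_i^{(k)}$, and let $t(u)$ be the spectral
projector on which $n^{-1}\sum_i\xi_i(u_i)\geq1/(40k)$. Expanding the
corresponding indicator function on $\{\pm1\}^n$ in monomials gives
\begin{equation}
t(u)=t_\emptyset+\sum_{I\neq\emptyset}t_IW_I
\end{equation}
with nonrandom coefficients. Parseval's identity gives
$\sum_I|t_I|\leq2^{n/2}$. Hoeffding's inequality \cite{Boucheron13} bounds
by $e^{-n\delta^2/2}$ the probability that the average of $n$ independent
signs deviates from its mean by $\delta$ or more in a given direction. In
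particular $t_\emptyset\leq e^{-n/(3200k^2)}$.

The random number $b=n^{-1}\sum_i\Tr\rho_i^{(k)}\xi_i(u_i)$ is at most 1,
and $\Ex b\geq0.09/k$ by Eq.~(\ref{bias}). Hence $b\geq1/(20k)$ with
probability greater than $1/(25k)$. By Markov's inequality,
$\sum_{I\neq\emptyset}|t_I|\,\|W_I\|_\times$ exceeds $25k$ times its mean
with probability at most $1/(25k)$. We fix a realization in which the first
event occurs and the second does not. In the state $\rho_*$ the outcomes of
the $\xi_i(u_i)$ are independent, so Hoeffding's inequality gives
Eq.~(\ref{C1}). Equations (\ref{inj}) and (\ref{rank}) give
Eq.~(\ref{C2}). This proves (C).

\section{The case $S_2^2\gg S_1$}

We now return to the spins and set
\begin{equation}
\mu=(S_1S_2)^{1/3},\qquad H=\vec S_1\cdot\vec S_2/\mu^2 .
\end{equation}
For $\lambda\geq1$ and $a\in\{1,2\}$ we shall repeatedly use
\begin{equation}
\frac\mu{S_a}\leq\frac\mu{S_2}=\lambda^{-1/3},\qquad
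\frac{\mu^2}{S_a}\geq\frac{\mu^2}{S_1}=\lambda^{1/3},\qquad
\mu\geq\lambda^{2/3}.
\label{scales}
\end{equation}
The next statement says that every test in the discrete model can be
imitated by a measurement of the total spin, and that states of low Schmidt
number gain almost nothing from the change.

\medskip\noindent
(D) \emph{Let the integer $Q$ exceed a suitable absolute constant, let
$\lambda\geq Q^{180}$, and let $u=u_{Q,1}$. For every
$t:\mathbb Z_Q\to[0,1]$ there are a function $T:\mathbb R\to[0,1]$ and
isometries $\Gamma_a:\mathbb C^Q\to\mathbb C^{2S_a+1}$ such that, with
$\Gamma=\Gamma_1\otimes\Gamma_2$,}
\begin{align}
\|\Gamma^\dagger T(H)\Gamma-t(u)\|&\lesssim1/Q,\label{D1}\\
h_r(T(H))&\leq h_r(t(u))+O(1/Q)\quad\text{for all }r\geq1.\label{D2}
\end{align}

Let us first deduce (B). Put $n=\lceil3200k^2\ln(8/\varepsilon)\rceil$ and
$q=\lambda^{1/(360n)}$. Since $n\lesssim k^2\ln(1/\varepsilon)$, condition
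(\ref{range}) implies $(\ln q)/n\gtrsim c^{-2}$. By choosing $c$ small we
can thus make $(\ln q)/n$ exceed any absolute constant. Then $[q,2q]$
contains at least $n$ primes by Chebyshev's estimate, and the product of
$n$ of them satisfies $q\leq Q\leq q^{2n}=\lambda^{1/180}$. Since
$k\leq n$, we can also ensure that the error terms in Eqs.~(\ref{D1}) and
(\ref{D2}), and for $r\leq q^{1/16}$ the last term in Eq.~(\ref{C2}), are
each at most $e^{-n}\leq\varepsilon/8$.

Take $\rho_*$ and $t$ from (C), and let $\rho$ be the twirl of
$\Gamma\rho_*\Gamma^\dagger$. This state is invariant and $k$-admissible.
As $T(H)$ commutes with rotations,
\begin{equation}
\Tr\rho\,T(H)\geq1-\varepsilon/4,\qquad
\Tr\sigma\,T(H)\leq3\varepsilon/8
\end{equation}
for every $\sigma$ of Schmidt number at most
$q^{1/16}=\lambda^{1/(5760n)}$. Because $0\leq T(H)\leq1$, the distance
between $\rho$ and $\sigma$ is at least $1-\varepsilon$. After a further
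decrease of $c$ this is (B).

It remains to prove (D). We shall use the following standard estimate. If
$T(y)=\int e^{isy}d\vartheta(s)$ with a finite complex measure $\vartheta$,
put $[T]=\int|s|\,d|\vartheta|(s)$. Let $H'$ be self-adjoint, and let $V$
be a linear map from the two-spin space into the domain of $H'$.
Differentiating $e^{-isH'}Ve^{isH}$ shows that
\begin{equation}
\|VT(H)-T(H')V\|\leq[T]\,\|VH-H'V\| .
\label{duhamel}
\end{equation}

\subsection{Two nearly perpendicular spins}

Let $(X_1,Y_1,Z_1)=(S_1^x,S_1^y,S_1^z)$ and
$(X_2,Y_2,Z_2)=(S_2^y,S_2^x,-S_2^z)$. Both triples obey the standard spin
commutation relations. With $N_a=S_a-X_a$ we have the exact identity
\begin{equation}
H=\frac\mu{S_1}Y_1+\frac\mu{S_2}Y_2-\frac{Z_1Z_2}{\mu^2}
-\frac{N_1Y_2+Y_1N_2}{\mu^2}.
\label{Hexact}
\end{equation}
We compare $H$ with an operator on $L^2(\mathbb R)\otimes L^2(\mathbb R)$.
Denote the coordinates by $p_a$, put $x_a=i\partial/\partial p_a$, and
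define
\begin{equation}
H_1=x_1+x_2+\tfrac12(p_1-p_2)^2,\qquad
H_0=G^\dagger H_1G=x_1+x_2-p_1p_2,
\end{equation}
where $G=G_1\otimes G_2$ and $G_a=e^{ip_a^3/6}$. Here $H_1$ is the
self-adjoint generator of
\begin{equation}
(e^{isH_1}\Phi)(p_1,p_2)=e^{is(p_1-p_2)^2/2}\,\Phi(p_1-s,p_2-s).
\label{flow}
\end{equation}

For each spin we use a rotor representation of the kind introduced by
Villain \cite{Villain74}, dropping the index $a$ for the moment. Choose the
eigenvectors $|m\rangle$ of $Y$ so that
$(X-iZ)|m\rangle=\varrho(m)|m+1\rangle$, where
$\varrho(m)^2=(S+\frac12)^2-(m+\frac12)^2$. Define the isometry
$\iota|m\rangle=e^{-im\varphi}/\sqrt{2\pi}$ into $L^2(-\pi,\pi)$. Then
\begin{equation}
\iota Y=i\partial_\varphi\iota,\qquad
\iota(X-iZ)=e^{-i\varphi}\iota\varrho(Y),\qquad
\iota(X+iZ)=e^{i\varphi}\iota\varrho(Y-1).
\end{equation}
Since $|\varrho(m)-S|\lesssim1+m^2/S$, every vector $\psi$ satisfies
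\begin{equation}
\|(\iota X-S\cos\varphi\,\iota)\psi\|
+\|(\iota Z-S\sin\varphi\,\iota)\psi\|\lesssim\|(1+Y^2/S)\psi\| .
\label{rotor}
\end{equation}
Fix a smooth function $0\leq\chi\leq1$ that equals 1 for $|\varphi|\leq1$
and vanishes for $|\varphi|\geq2$. Let $E_a$ be $\chi\iota$, followed by
the unitary change of variable $p=S_a\varphi/\mu$ and extension by zero. It
is a contraction whose range consists of smooth functions of compact
support. Put $E=E_1\otimes E_2$. The comparison we need is the following.

\medskip\noindent
(E) \emph{Let $\lambda$ exceed a suitable absolute constant, and let
$K\geq1$ and $0\leq T\leq1$. If $\|\Psi\|\leq1$ and
$\langle\Psi|N_a|\Psi\rangle\leq K^2\mu^2/S_a$ for $a=1,2$, then}
\begin{equation}
\big|\langle\Psi|T(H)|\Psi\rangle-\langle E\Psi|T(H_0)|E\Psi\rangle\big|
\lesssim(K+[T])\lambda^{-1/12}.
\end{equation}

To prove this, consider one spin. Let
$M=\lceil\lambda^{1/6}\mu^2/S\rceil$, and let $\Pi$ project onto $N\leq M$.
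The operators $Y$ and $Z$ only connect neighboring eigenvalues $j$ and
$j+1$ of $N$, with matrix elements of modulus
$\frac12\sqrt{(j+1)(2S-j)}$. Hence $\|Y^2\Pi\|\lesssim SM$ and, by
Eq.~(\ref{scales}),
\begin{equation}
\|Y\Pi\|+\|Z\Pi\|\lesssim\sqrt{SM}\lesssim\lambda^{1/12}\mu,\qquad
\|N\Pi\|\leq M\lesssim\lambda^{-1/6}\mu .
\label{one1}
\end{equation}
Equation (\ref{rotor}) now gives
$\|S(1-\cos\varphi)\iota\Pi\|\lesssim M$. The functions $1-\chi^2$,
$|\chi'|$ and $\chi|\varphi-\sin\varphi|$ are all
$\lesssim1-\cos\varphi$. It follows that
\begin{align}
\|(1-E_a^\dagger E_a)\Pi\|+\|(E_a\,\mu Y/S-xE_a)\Pi\|
&\lesssim M/S\lesssim\lambda^{-1/2},\label{one2}\\
\|(E_aZ/\mu-pE_a)\Pi\|&\lesssim M/\mu\lesssim\lambda^{-1/6}.\label{one3}
\end{align}
Inserting Eqs.~(\ref{one1})--(\ref{one3}) term by term into
Eq.~(\ref{Hexact}) yields
\begin{equation}
\|(EH-H_0E)(\Pi_1\otimes\Pi_2)\|\lesssim\lambda^{-1/12}.
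\end{equation}

Now let $F_a=\max(1-N_a/M_a,0)$ and $F=F_1\otimes F_2$. The same matrix
elements show that
$\|[F_a,S_a^\alpha]\|\lesssim\sqrt{S_a/M_a}\leq\lambda^{-1/12}S_a/\mu$.
Therefore $\|[F,H]\|\lesssim\lambda^{-1/12}$, and hence
$\|EFH-H_0EF\|\lesssim\lambda^{-1/12}$. From Eq.~(\ref{duhamel}),
\begin{equation}
\langle EF\Psi|T(H_0)|EF\Psi\rangle
=\langle FE^\dagger EF\Psi|T(H)|\Psi\rangle+O([T]\lambda^{-1/12}).
\end{equation}
Since $(1-F_a)^2\leq N_a/M_a$, we have
$\|\Psi-F\Psi\|\leq2K\lambda^{-1/12}$. By Eq.~(\ref{one2}) also
$\|\Psi-FE^\dagger EF\Psi\|\lesssim K\lambda^{-1/12}$. This proves (E).

\subsection{Choice of the test function}

Put $\tau=(4\pi/Q)^{1/3}<1$, $U=e^{i\tau H_1}$, and
$\omega^z=e^{2\pi iz/Q}$ for real $z$. Fix a smooth function $\beta\geq0$
supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\beta(z-j)=1$. In
particular $\beta(0)=1$. Extend $t$ periodically to $\mathbb Z$ and define
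\begin{equation}
g(y)=\sum_{j\in\mathbb Z}t(j)\,\beta\!\left(\frac{Q\tau y}{2\pi}-j\right)
=\sum_{\nu\in\mathbb Z}g_\nu e^{i\nu\tau y},\qquad
T(y)=\beta(y/Q^{15})\,g(y).
\end{equation}
Then $0\leq T\leq g\leq1$, $g(H_1)=\sum_\nu g_\nu U^\nu$ and
$t(u)=\sum_\nu g_\nu u^\nu$. The second derivative of $g$ with respect to
$\tau y$ is $O(Q^2)$. Parseval's identity and the Cauchy-Schwarz inequality
therefore give
\begin{equation}
\sum_\nu(1+|\nu|)|g_\nu|\lesssim Q^2,\qquad[T]\lesssim Q^2 .
\label{fourier}
\end{equation}

We claim that
\begin{equation}
h_r(g(H_1))\leq h_r(t(u)).
\label{fibre}
\end{equation}
Write $p_a=\tau(m_a+z_a)$ with $m_a\in\mathbb Z$ and $z_a\in[0,1)$. By
Eq.~(\ref{flow}), $U$ conserves $z_1$ and $z_2$. With $z=z_1-z_2$ it acts
on the corresponding fiber $\ell^2(\mathbb Z)\otimes\ell^2(\mathbb Z)$ as
\begin{equation}
|m_1,m_2\rangle\mapsto\omega^{(m_1-m_2)^2}\,
\omega^{2zm_1+z^2}\,\omega^{-2zm_2}\,|m_1+1,m_2+1\rangle .
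\end{equation}
The last two phases can be removed by diagonal unitaries on the two
factors, because a shift on $\mathbb Z$ with weights of modulus one is
diagonally equivalent to the plain shift.

Next apply to each factor the Bloch decomposition
$\psi_\theta(m)=\sum_l\omega^{\theta(m+Ql)}\psi(m+Ql)$, with
$\theta\in[0,1)$ and $m\in\mathbb Z_Q$. It turns the shift into
$\omega^\theta$ times the cyclic shift. Thus $U$ has the fibers
$\omega^{\theta_1+\theta_2}u$, and $g(H_1)$ has the fibers
\begin{equation}
\sum_j\beta(\theta_1+\theta_2-j)\,t(\omega^ju).
\end{equation}
This is a convex combination of local unitary conjugates of $t(u)$, since
conjugation by $\omega^{jm_1}$ maps $u$ to $\omega^ju$. At each step the
fibers of a vector of Schmidt rank at most $r$ again have Schmidt rank at
most $r$. Integrating over the fibers proves Eq.~(\ref{fibre}).

\subsection{Encoding into the spins}

To prove Eq.~(\ref{D1}) we use comb states in the manner of Gottesman,
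Kitaev and Preskill \cite{Gottesman01}. Fix a smooth function $\zeta$ of
unit $L^2$ norm supported in $(-1,1)$. Define an isometry
$\mathcal C_0:\mathbb C^Q\to L^2(\mathbb R)$ by
\begin{equation}
(\mathcal C_0|m\rangle)(p)=Q^2\sum_{l=0}^{Q^6-1}
\zeta\big(Q^{10}[p-\tau(m+Ql)]\big),\qquad0\leq m<Q,
\end{equation}
and put $\mathcal C=\mathcal C_0\otimes\mathcal C_0$. All the bumps have
disjoint supports, which lie in $|p|\leq Q^7$.

On the range of $\mathcal C_0$, translation by $\tau$ agrees with the
cyclic shift up to a boundary error of norm $\sqrt2\,Q^{-3}$. On the
support of $\mathcal C|m_1,m_2\rangle$ we have
$p_1-p_2=\tau j+O(Q^{-10})$, where $j\equiv m_1-m_2\pmod Q$ and
$|j|\leq Q^7$. Thus $\tau(p_1-p_2)^2/2=2\pi j^2/Q+O(Q^{-3})$ there, and
we obtain $\|U\mathcal C-\mathcal Cu\|\lesssim Q^{-3}$. Telescoping powers
and using Eq.~(\ref{fourier}) gives
$\|g(H_1)\mathcal C-\mathcal Ct(u)\|\lesssim1/Q$. In addition
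$\|H_1\mathcal C\|\lesssim Q^{14}$ and $|1-\beta(z)|\lesssim|z|$, so that
\begin{equation}
\|\mathcal C^\dagger T(H_1)\mathcal C-t(u)\|\lesssim1/Q .
\label{code}
\end{equation}

Now let $\tilde\Gamma_a=E_a^\dagger G_a^\dagger\mathcal C_0$. Consider one
spin and a unit vector $w$ in the range of $G_a^\dagger\mathcal C_0$.
Differentiating twice gives $\|x^2w\|\lesssim Q^{28}$. As a function of
$\varphi$, $w$ is supported in $|\varphi|\leq Q^7\mu/S\leq1$, where
$\chi=1$. Hence $\psi:=E_a^\dagger w=\iota^\dagger w$ is obtained by
keeping the Fourier modes $|m|\leq S$ of $w$. Since
$i\partial_\varphi=(S/\mu)x$,
\begin{equation}
\|w-E_a\psi\|\leq\|w-\iota\psi\|\lesssim Q^{28}/\mu^2\leq1/Q,\qquad
\|Y^2\psi\|\lesssim Q^{28}S^2/\mu^2 .
\label{trunc}
\end{equation}
Equations (\ref{rotor}) and (\ref{scales}) then give
\begin{equation}
\langle\psi|N|\psi\rangle\lesssim
S\langle w|\varphi^2|w\rangle+S\|w-\iota\psi\|^2+\|(1+Y^2/S)\psi\|
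\lesssim Q^{28}\mu^2/S .
\end{equation}
Therefore (E) applies, with $K\lesssim Q^{14}$, to the image of any unit
vector under the contraction
$\tilde\Gamma=\tilde\Gamma_1\otimes\tilde\Gamma_2$. Its error is $O(1/Q)$,
because $\lambda^{-1/12}\leq Q^{-15}$. By Eq.~(\ref{trunc}) we also have
$\|E\tilde\Gamma-G^\dagger\mathcal C\|\lesssim1/Q$. Together with
Eq.~(\ref{code}) this shows
$\|\tilde\Gamma^\dagger T(H)\tilde\Gamma-t(u)\|\lesssim1/Q$.

Finally, Eq.~(\ref{trunc}) implies
$\|\tilde\Gamma_a^\dagger\tilde\Gamma_a-1\|\lesssim1/Q$. The isometries
$\Gamma_a=\tilde\Gamma_a(\tilde\Gamma_a^\dagger\tilde\Gamma_a)^{-1/2}$
thus differ from $\tilde\Gamma_a$ by $O(1/Q)$, and Eq.~(\ref{D1}) follows.

\subsection{Arbitrary states of low Schmidt number}

For Eq.~(\ref{D2}) we must also control states in which the spins have no
definite directions. We do this by measuring each direction locally, with a
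resolution so coarse that $H$ is hardly disturbed.

For one spin and a unit vector $\vec e$, put
$N(\vec e\,)=S-\vec e\cdot\vec S$. Now take $M=\lceil Q^6\mu^2/S\rceil$,
which is at most $2S$, and define
\begin{equation}
\Lambda_{\vec e}=\kappa\max\big(M-N(\vec e\,),0\big),\qquad
\kappa^2\sum_{j=1}^Mj^2=2S+1 .
\end{equation}
By Schur's lemma $\int\Lambda_{\vec e}^2\,d\vec e=1$, where $d\vec e$ is
the normalized measure on the sphere. Hence
$V_a:\psi\mapsto(\Lambda_{\vec e}\psi)_{\vec e}$ is an isometry into the
spin-valued $L^2$ functions on the sphere, on which we let spin operators
act pointwise. Using Schur's lemma again and taking a trace, we find
\begin{equation}
\sum_\alpha\int[\Lambda_{\vec e},S^\alpha]^\dagger
[\Lambda_{\vec e},S^\alpha]\,d\vec e
=\frac{\sum_{j=0}^{M-1}(j+1)(2S-j)}{\sum_{j=1}^Mj^2}\leq\frac{3S}M .
\end{equation}
Thus $\|V_aS_a^\alpha-S_a^\alpha V_a\|\lesssim Q^{-3}S_a/\mu$, and
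$V=V_1\otimes V_2$ satisfies $\|VH-HV\|\lesssim Q^{-3}$. Equations
(\ref{duhamel}) and (\ref{fourier}) give
\begin{equation}
\|V^\dagger T(H)V-T(H)\|\lesssim1/Q .
\end{equation}
Local operators do not increase the Schmidt rank. It is therefore enough to
bound $\langle T(H)\rangle$ in a unit vector $\Psi$ of Schmidt rank at most
$r$ that is supported on $N_a(\vec e_a)\leq M_a$, $a=1,2$, for some
directions $\vec e_1,\vec e_2$. There are two cases.

Suppose first that $|\vec e_1\cdot\vec e_2|\geq Q^4\lambda^{-1/3}$. For
each spin,
\begin{equation}
\sum_\alpha\|(S^\alpha-Se^\alpha)\Psi\|^2
=S+2S\langle N(\vec e\,)\rangle\lesssim Q^6\mu^2 .
\end{equation}
It follows that
\begin{equation}
\|(H-\mu\,\vec e_1\cdot\vec e_2)\Psi\|\lesssim Q^3S_1/\mu
=Q^3\mu\lambda^{-1/3}.
\end{equation}
On the other hand
$\mu|\vec e_1\cdot\vec e_2|\geq Q^4\mu\lambda^{-1/3}\geq2Q^{15}$, and $T$
vanishes outside $[-Q^{15},Q^{15}]$. Chebyshev's inequality gives
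$\langle T(H)\rangle\lesssim Q^{-2}$.

In the remaining case, choose a unit vector $\vec e_2{}'\perp\vec e_1$ with
$|\vec e_2{}'-\vec e_2|\leq2Q^4\lambda^{-1/3}$. For any direction,
\begin{equation}
2S\langle N(\vec e\,)\rangle
=|S\vec e-\langle\vec S\rangle|^2+S^2-|\langle\vec S\rangle|^2 ,
\end{equation}
and therefore
\begin{equation}
\langle N_2(\vec e_2{}')\rangle\leq2\langle N_2(\vec e_2)\rangle
+S_2|\vec e_2{}'-\vec e_2|^2\lesssim Q^8\mu^2/S_2 .
\end{equation}
A simultaneous rotation changes neither $H$ nor the Schmidt rank, so we may
assume that $\vec e_1$ and $\vec e_2{}'$ point along the $x$ and $y$ axes.
Then (E) applies with $K\lesssim Q^4$. The vector $GE\Psi$ has norm at most
1 and Schmidt rank at most $r$. Using $T\leq g$ and Eq.~(\ref{fibre}), we
conclude that
\begin{equation}
\langle\Psi|T(H)|\Psi\rangle
\leq\langle GE\Psi|g(H_1)|GE\Psi\rangle+O(1/Q)\leq h_r(t(u))+O(1/Q).
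\end{equation}
This establishes Eq.~(\ref{D2}) and completes the proofs of (D) and (B).

\section{Conclusions}

The ratio $\lambda=S_2^2/S_1$ governs how much entanglement the
Peres-Horodecki criterion can overlook in SU(2)-invariant states. When
$\lambda$ is small, all such states are nearly separable. When $\lambda$ is
large, as it is for two equal large spins, there are invariant PPT states
that a single measurement of the total spin distinguishes almost perfectly
from every separable state. The realignment test and any fixed level of the
extension hierarchy fail to detect them as well. Their entanglement of
formation can reach the order $\ln\lambda$, which is the largest that the
symmetry allows.

After an arbitrarily small admixture of white noise, these states are
thermal states of isotropic two-spin Hamiltonians, since any invariant
state of full rank is the exponential of a polynomial in
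$\vec S_1\cdot\vec S_2$. We make no such claim for the bilinear Heisenberg
model.

Statement (B) is asymptotic. We have not optimized the constant $c$, and
the spins required by our proof are far beyond physical values. The
construction also relies on a random choice of signs. It remains open to
find explicit examples at moderate spin, to close the gap between the two
rates in Eq.~(\ref{main}), and to determine $\Delta$ for large spins at a
fixed value of $\lambda$.

\end{document}
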